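\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\opt}{{\mathrm{opt}}}
\newcommand{\poly}{{\mathrm{poly}}}
\newcommand{\core}{{\mathrm{core}}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Speed Needed For Non-Preemptive Weighted Flow-time\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Preemptive weighted flow-time on one machine has a polynomial time constant approximation, and even an approximation scheme. Without preemption the problem is hard to approximate within polynomial factors, so algorithms are usually given a faster machine than the optimum. Speed $1+\epsilon$ is known to allow a $(1+\epsilon)$-approximation in quasi-polynomial time, whereas the known polynomial time constant approximation uses speed $12$.

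We show that quasi-polynomial time is necessary at low speed. Under the Exponential Time Hypothesis, for every fixed speed below $3/2$, no polynomial time algorithm achieves even an $n^{o(1)}$-approximation, and a polylogarithmic approximation cannot be obtained in time $n^{o(\log n/\log\log n)}$. We also give a polynomial time constant approximation with speed $2+\epsilon$. Hence the speed at which the problem becomes approximable in polynomial time lies between $3/2$ and $2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the weighted flow-time problem consists of $n$ jobs to be run on one machine. Job $j$ has a release time $r_j$, a size $p_j$ and a weight $w_j$. If it completes at time $C_j$, its flow-time is $F_j=C_j-r_j$, and the cost of the schedule is $\sum_j w_jF_j$.

When jobs may be preempted, the approximability of the problem is now understood. Chekuri and Khanna~\cite{CK02} gave a quasi-polynomial time approximation scheme for polynomially bounded inputs. Batra, Garg and Kumar~\cite{BGK18} obtained a constant factor in pseudo-polynomial time, and Feige, Kulkarni and Li~\cite{FKL19} made the running time polynomial. The factor was then lowered to $2+\epsilon$~\cite{RW21} and finally to $1+\epsilon$~\cite{ARW23}. So the guarantee first obtained in quasi-polynomial time was eventually matched in polynomial time. This paper asks whether the same can happen in the \emph{non-preemptive} problem, where a job must run to completion once it is started.

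Kellerer, Tautenhahn and Woeginger~\cite{KTW99} showed that the non-preemptive problem is NP-hard to approximate within $n^{1/2-\epsilon}$, even with unit weights. Their instances rely on jobs fitting exactly into gaps, and the difficulty disappears on a slightly faster machine. One therefore uses speed augmentation~\cite{KP00}. A \emph{$\sigma$-speed $\alpha$-approximation} runs job $j$ in time $p_j/\sigma$, and has cost at most $\alpha$ times that of the best non-preemptive schedule at speed $1$.

Bansal, Chan, Khandekar, Pruhs, Schieber and Stein~\cite{BCKPSS07} gave a polynomial time $12$-speed $O(1)$-approximation by rounding a linear program. They raised the question of whether a speed below $2$ is enough. Im, Li, Moseley and Torng~\cite{ILMT15} showed that it is, if quasi-polynomial time is allowed: for polynomially bounded inputs they obtained a $(1+\epsilon)$-speed $(1+\epsilon)$-approximation. To our knowledge, no hardness result with extra speed was known for this problem, so the same guarantee in polynomial time remained possible.

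We rule this out under the Exponential Time Hypothesis (ETH), and we narrow the range for the necessary speed from both sides.

\begin{thm}
\label{thm:final}
For non-preemptive weighted flow-time on a single machine, the following hold.
\begin{itemize}
\item Assume ETH and fix a speed $1\le\sigma<3/2$. There is a constant $c>0$ such that, for every sufficiently large integer $k$, no $\sigma$-speed $n^{c/k}$-approximation runs in time $O(n^{ck})$. In particular, there is no polynomial time $\sigma$-speed $n^{o(1)}$-approximation. Moreover, no $\sigma$-speed $(\log n)^{O(1)}$-approximation runs in time $n^{o(\log n/\log\log n)}$. These statements hold even if all input numbers are integers bounded by $\poly(n)$.
\item For every $\epsilon\in(0,1)$ there is a deterministic $(2+\epsilon)$-speed $O(\epsilon^{-4})$-approximation whose running time is polynomial in $1/\epsilon$ and in the binary length of the input.
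\end{itemize}
\end{thm}

Thus, at any fixed speed strictly between $1$ and $3/2$, the achievable ratio on polynomially bounded inputs is $1+\epsilon$ in quasi-polynomial time, but is not even $n^{o(1)}$ in polynomial time. By~\cite{ILMT15}, this lower bound cannot be turned into NP-hardness unless NP has quasi-polynomial time algorithms. We do not determine what happens at speeds in $[3/2,2]$.

\subsection{Our Techniques}

As in~\cite{KTW99}, tiny urgent jobs cut the time line into gaps, and the other jobs must be packed into these gaps. A job that may go into one of two distant gaps carries one bit of information between them. The obstacle is that few such bits can cross a point in time. With extra speed, every large job leaves room for smaller ones, so a bit carried by small jobs needs much more volume than all bits carried by larger jobs. Different sizes can therefore carry only $O(\log n)$ bits. Similarly, the flow-time objective can imitate only $O(\log n)$ different deadlines across one point. A dynamic program handles that many bits in polynomial time.

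Our main observation is that these two limits multiply. We use one group of identical jobs, called a \emph{wire}, for each pair of a size $i$ and a deadline $j$, and give it volume proportional to $D^{i+j}$ for a constant $D$. The wires are released in order of size and are due in order of deadline. A wire can then be disturbed only by wires that precede it in both coordinates, and their total volume is negligible. The number of bits is the product of the two ranges, while $\log n$ depends only on their sum. This lets us encode a formula of size almost $\log^2 n$. The second ingredient is a \emph{switch}, by which the position of a single job controls the room available to an entire wire. The value $3/2$ arises as it does for unrelated machines~\cite{LST90}, and our variable and clause gadgets follow those for graph balancing~\cite{EKS14}.

The algorithm starts from a relaxation of the kind introduced in~\cite{BCKPSS07}, in which running a job is also charged for the jobs that arrive meanwhile. We first round to a solution that is still fractional, but so sparse that we can pay for its whole support. A scan from right to left then cuts time into bins such that every job can afford to wait until the end of its bin. What remains is a feasibility problem with nested constraints. We round it by the method of Dinitz, Garg and Goemans~\cite{DGG99}, which was used for flow-time in~\cite{GK07}. Only this last step loses more than a factor $1+O(\epsilon)$ in speed.

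\section{Preliminaries}
\label{sec:prelim}

All schedules are non-preemptive. A \emph{$\sigma$-speed schedule} runs each job $j$ in an interval of length $p_j/\sigma$ that starts no earlier than $r_j$, and these intervals have disjoint interiors. We write $\opt$ for the minimum cost of a $1$-speed schedule. Logarithms are to base $2$.

\paragraph{Sparse Formulas}
A \emph{sparse formula of size $N$} is a CNF formula with at most $N$ variables and at most $N$ clauses, in which every clause has one, two or three literals and every literal occurs at most twice. A 3-CNF formula can be made sparse with linear growth: give every occurrence its own variable, and join the copies of a variable by a cycle of implications. Hence ETH and the sparsification lemma~\cite{IPZ01} imply that, for some constant $\delta_0>0$, satisfiability of sparse formulas cannot be decided in time $O(2^{\delta_0N})$.

\paragraph{Constants}
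For the lower bound we fix $\sigma\in[1,3/2)$, and hidden constants may depend on $\sigma$. Choose an integer $K\ge10$ so that, with
\[
\eta:=1/K,\qquad \tau:=3/2-5\eta,\qquad q:=(1+\eta)/2,
\]
we have $\tau>\sigma$. Then $1/2<q\le0.55$, and
\begin{equation}
\label{eq:constants}
1+q>2q\tau,\qquad 3>2\tau,\qquad 2q^2\tau<1 .
\end{equation}
The first inequality holds because $2q\tau=3/2-7\eta/2-5\eta^2$.

\section{The Lower Bound}
\label{sec:lower}

The first item of Theorem~\ref{thm:final} follows from a reduction whose size is subexponential in the size of the formula.

\begin{thm}
\label{thm:reduction}
There is a constant $C$ with the following property. Given a sparse formula of size $N$ and integers $1\le k\le N$ and $\alpha\ge2$, let
\[
n=2^{\lceil C(N/k+k\log(\alpha N))\rceil}.
\]
In time $\poly(n)$ one can construct a number $\Lambda$ and an instance with $n$ jobs, whose data are integers bounded by $\poly(n)$, such that:
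\begin{itemize}
\item if the formula is satisfiable, then $\opt\le\Lambda$;
\item otherwise, every $\sigma$-speed schedule costs more than $\alpha\Lambda$.
\end{itemize}
The degrees of these polynomials do not depend on $k$ or $\alpha$.
\end{thm}

We first derive the lower bounds from this theorem. Fix $k$ and take $\alpha=2^{\lceil N/k^2\rceil}$. For large $N$ we have $\log n\le 3CN/k$. Let $c=\min\{1,\delta_0\}/(3C)$. Then $n^{c/k}\le\alpha$, so a $\sigma$-speed $n^{c/k}$-approximation decides the formula. If it runs in time $O(n^{ck})$, the total time is $O(2^{\delta_0N})+2^{O(N/k)}$. For large enough $k$ this contradicts ETH.

Next fix a positive integer $a$, and take $\alpha=N^a$ and $k=\lceil\sqrt{N/\log N}\rceil$. Now $\log n=\Theta(\sqrt{N\log N})$. Therefore $(\log n)^a\le\alpha$ for large $N$, and $n^{o(\log n/\log\log n)}=2^{o(N)}$. This gives the bound for polylogarithmic ratios.

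The rest of the section proves Theorem~\ref{thm:reduction}. Section~\ref{sec:packing} replaces scheduling by a packing problem, and Section~\ref{sec:switch} describes the switch. Section~\ref{sec:layout} builds the packing instance, and Section~\ref{sec:analysis} analyzes it.

\subsection{Reduction from a Packing Problem}
\label{sec:packing}

A \emph{layout} is a sequence of \emph{gaps} and \emph{barriers}, together with a collection of \emph{pools}. Every gap has a length, and every barrier has a positive integer \emph{rank}. A pool is a set of jobs of equal size, with a designated first gap and a designated barrier later in the sequence. The \emph{range} of the pool consists of the gaps from its first gap up to its barrier. We require that every other barrier in this stretch has smaller rank than the barrier of the pool.

The \emph{load} of a gap is the total size of the jobs assigned to it. We use two notions of packing.
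\begin{itemize}
\item An \emph{exact packing} assigns every job to a gap in the range of its pool, so that the load of each gap is at most its length.
\item A \emph{$\theta$-loose packing} may discard up to a $\theta$ fraction of each pool. It assigns every other job to a gap in the range of its pool, so that the load of each gap is at most $\tau$ times its length.
\end{itemize}

\begin{lemma}
\label{lem:packing}
Consider a layout with $n_0$ jobs, $\Pi$ pools, and $b$ barriers of rank at most $H$. Suppose that all sizes and gap lengths are positive even integers, and that the total gap length is $X$. For $\theta\in(0,1)$ and an integer $\alpha\ge 2$, put
\[
R=\lceil\alpha(4\Pi+1)/\theta\rceil,\qquad X_h=X(1+bR)^{h-1}.
\]
For any $n>n_0+X_{H+1}$, one can construct in time $\poly(n)$ a number $\Lambda$ and an instance with $n$ jobs and integer data bounded by $\poly(n)$, such that:
\begin{itemize}
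\item if there is an exact packing, then $\opt\le\Lambda$;
\item if some $\sigma$-speed schedule has cost at most $\alpha\Lambda$, then there is a $\theta$-loose packing.
\end{itemize}
\end{lemma}

\begin{proof}
Place the gaps and barriers consecutively on the time line, starting at $0$, and give a barrier of rank $h$ the length $RX_h$. By induction on $h$, the gaps and the barriers of rank less than $h$ have total length at most $X_h$. In particular, the layout ends by time $X_{H+1}$.

Let $W=nX_H$ and $\Lambda=(4\Pi+1)W$. If the barrier of a pool $Q$ has rank $h$, release the jobs of $Q$ at the start of its first gap, each with weight $\lceil W/(|Q|X_h)\rceil$. This weight is at most $2W/(|Q|X_h)$.

Fix a rational constant $0<\delta\le\min\{1/4,\tau/\sigma-1\}$. A \emph{wall job} has weight $w=\lceil\alpha\Lambda/\delta\rceil$ and size $\omega=1/(n^2w)$. Release one wall job at each point that is an endpoint of a gap or an integer point of a barrier. Release further wall jobs at the end of the layout until there are exactly $n$ jobs.

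Suppose there is an exact packing. Run the jobs assigned to each gap consecutively inside that gap. Then insert the wall jobs at their release points, shifting everything later. No job is interrupted, and no job is shifted by more than $n\omega\le1$. A job whose barrier has rank $h$ has flow-time at most $X_h+1\le2X_h$, so each pool costs at most $4W$. The wall jobs cost at most $n\cdot w\cdot n\omega=1$ in total. Hence $\opt\le\Lambda$.

Now take a $\sigma$-speed schedule of cost at most $\alpha\Lambda$. Every wall job has flow-time at most $\delta$. So if a pool job runs from $S$ to $S'$, no wall job is released in $(S,S'-\delta)$. This interval has length at least $2/\sigma-1/4>1$. It therefore lies inside a single gap or after the end of the layout. If it lies in a gap of the job's range, assign the job to that gap. Otherwise discard the job.

The jobs assigned to a gap $[x,y]$ all run within $[x,y+\delta]$, so their total size is at most $\sigma(y-x+\delta)\le\tau(y-x)$. A discarded job cannot start before its first gap, so it starts after the end of its barrier and has flow-time at least $RX_h$. If a fraction $f$ of some pool is discarded, then $fRW\le\alpha\Lambda$, and hence $f\le\theta$.

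Finally, multiply all times, all sizes and $\Lambda$ by $n^2w$ to make the data integral. Since $\alpha\le R\le n$ and $\Pi\le n$, all numbers are bounded by $\poly(n)$.
\end{proof}

We describe our layout with rational numbers and scale it at the end. We say that a job \emph{fits} in a gap if its size is at most $\tau$ times the length of the gap.

\subsection{A Switch}
\label{sec:switch}

A switch has an \emph{input size} $P\ge1/2$, an \emph{output size} $s\le1/4$, and a \emph{volume} $V$, which is an integer multiple of $s$. Let $T$ be the largest integer with $P(1+\eta)^T\le(1-\eta)V$. We will only use parameters for which
\begin{equation}
\label{eq:fine}
T\ge1\qquad\text{and}\qquad Pq^T\le\eta s .
\end{equation}
The switch is the following sequence.
\begin{enumerate}
\item For $t=0,1,\dots,T-1$ in turn, \emph{stage $t$}, which has $2^t$ gaps of length $2Pq^{t+1}$. The single gap of stage $0$ is the \emph{entry}.
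\item A barrier of rank $1$.
\item The \emph{target}, which has $V/s$ gaps of length $s$.
\item A barrier of rank $2$.
\end{enumerate}
The switch has pools $A_1,\dots,A_T$. Pool $A_t$ has $2^t$ jobs of size $Pq^t$, and its first gap is the first gap of stage $t-1$. The pools $A_1,\dots,A_{T-1}$ use the barrier of rank $1$, and $A_T$ uses the barrier of rank $2$. The total size of $A_t$ is $P(1+\eta)^t$.

Every gap other than the entry has length at most $2q^2P$. By~\eqref{eq:constants}, a job of size $P$ therefore fits only in the entry, and at most one such job can be placed there. In a packing, the switch is \emph{on} if its entry holds a job of size $P$.

\begin{lemma}
\label{lem:switch}
A switch has the following properties.
\begin{enumerate}
\item[(a)] Its pools can be packed exactly so that the target stays empty.
\item[(b)] Its pools can be packed exactly together with an outside job of size $P$ in the entry.
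\item[(c)] If $\theta\le\eta/T$ and the switch is on in a $\theta$-loose packing, then the jobs in the target that do not belong to $A_T$ have total size at most $(1/2-2\eta)V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put two jobs of $A_t$ in each gap of stage $t-1$, for every $t$.

For (b), put the outside job in the entry, and put one job of $A_t$ in each gap of stage $t$ for $1\le t<T$. This is possible because $2q>1$. The pool $A_T$ has total size at most $(1-\eta)V$, and its jobs have size at most $\eta s$. So it can be packed greedily into the target.

For (c), let $y_0=1$. For $1\le t<T$ let $y_t$ be the number of jobs of $A_t$ in stage $t$, and let $y_T$ be the number of jobs of $A_T$ in the target. Fix $t<T$. By the first inequality of~\eqref{eq:constants}, a gap of stage $t$ that holds a job of size $Pq^t$ holds no other job of size at least $Pq^{t+1}$. By the second, no gap of stage $t$ holds three jobs of $A_{t+1}$. Hence stage $t$ holds at most $2(2^t-y_t)$ jobs of $A_{t+1}$. By the third, these jobs do not fit in stage $t+2$ or any later stage. So every job of $A_{t+1}$ that is neither discarded nor in stage $t$ is counted by $y_{t+1}$, and
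\[
y_{t+1}\ge2y_t-\theta\,2^{t+1}.
\]
It follows that $y_T/2^T\ge1-T\theta\ge1-\eta$. By the maximality of $T$, the jobs of $A_T$ in the target have total size at least
\[
(1-\eta)P(1+\eta)^T\ge\frac{(1-\eta)^2}{1+\eta}\,V\ge(1-3\eta)V .
\]
The total load of the target is at most $\tau V$, and $\tau-1+3\eta=1/2-2\eta$.
\end{proof}

\subsection{Constructing the Layout}
\label{sec:layout}

We first arrange the formula in a grid. Similar grouping arguments appear in other lower bounds under ETH, for example in~\cite{Cygan17}. An \emph{occurrence} is an appearance of a literal in a clause.

\begin{lemma}
\label{lem:grid}
In polynomial time, one can give each variable a \emph{level} in $\{1,\dots,k\}$ and each clause a level in $\{k+1,\dots,2k\}$, and partition the occurrences into $M=O(N/k+k)$ \emph{rows}, with the following property. Write $a(e)$ and $b(e)$ for the levels of the variable and the clause of an occurrence $e$. Then each row can be listed as $e_1,\dots,e_d$, with $d\le k$, so that
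\[
b(e_d)>\dots>b(e_1)>a(e_1)>\dots>a(e_d).
\]
\end{lemma}

\begin{proof}
Put at most $\lceil N/k\rceil$ variables on each level $a\le k$, so that at most $4\lceil N/k\rceil$ occurrences have $a(e)=a$. Let $L=\lceil13\lceil N/k\rceil/k\rceil$. Assign levels to the clauses one at a time, and call a pair $(a,b)$ full once at least $L$ occurrences have these two levels. For each $a$, at most $4k/13$ pairs $(a,b)$ are full. A clause has at most three variables, so some level $b$ forms no full pair with any of their levels. Give the clause this level. In the end, every pair has at most $L+2$ occurrences.

Number the occurrences of each pair $1,2,\dots$. Put two occurrences in the same row if they have the same number and the same value of $a(e)+b(e)$. There are at most $2k(L+2)=O(N/k+k)$ rows. Within a row the pairs of levels are distinct and have equal sums, which gives the required order.
\end{proof}

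\paragraph{Wires}
An occurrence $e$ in row $i$ gets two \emph{wires}: the variable wire $(i,a(e))$ and the clause wire $(i,b(e))$. By Lemma~\ref{lem:grid}, different wires have different names $(i,j)$. Define
\[
s_i=4^{-i},\qquad t_0=2(k+2M+2),\qquad B=18N\cdot2^{t_0+k+1},\qquad D=12K,\qquad V_{i,j}=B\,D^{i+j}.
\]
The wire $(i,j)$ is a pool of $V_{i,j}/s_i$ jobs of size $s_i$. It has two switches, a \emph{row switch} and a \emph{column switch}. Both have output size $s_i$ and volume $V_{i,j}$. Their input sizes are given below and lie in $[1/2,2^k]$.

These switches satisfy~\eqref{eq:fine}. Indeed, the maximality of $T$ gives $2^{T+1}>BD^2/2^{k+1}$, so $2^T\ge2^{t_0}D^2$. Since $q\le2^{-1/2}$, we get $Pq^T\le2^{k-t_0/2}/D\le\eta s_M$.

The layout consists of one block for each row, in the order $1,\dots,M$, followed by one \emph{column} for each level, in the order $1,\dots,2k$. A \emph{token} is a pool with a single job.

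\paragraph{Rows}
Let $e_1,\dots,e_d$ be a row, listed as in Lemma~\ref{lem:grid}. Start with the empty sequence $Z_0$. For $u=1,\dots,d$, the sequence $Z_u$ consists of
\begin{enumerate}
\item the row switch of the clause wire of $e_u$,
\item the sequence $Z_{u-1}$,
\item the row switch of the variable wire of $e_u$, and
\item a barrier of rank $u+2$.
\end{enumerate}
Both new switches have input size $q^{-u}$. The occurrence $e_u$ has a token of size $q^{-u}$ whose range is all of $Z_u$. The block of the row is $Z_d$. Its switches appear in strictly decreasing order of level.

\paragraph{Columns}
Column $j$ contains one gadget for each variable or clause of level $j$, in any order, and ends with a barrier of rank $k+4+j$.
\begin{itemize}
\item The gadget of a clause consists of the column switches of its clause wires, with input size $1$, followed by a barrier of rank $3$. It has a token of size $1$ whose range is the gadget.
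\item The gadget of a variable consists of two \emph{branches}, one for each of its literals, followed by a barrier of rank $4$. It has a token of size $1$ whose range is the gadget.

The branch of a literal starts with a \emph{head} gap of length $2q$. Next come the column switches of the variable wires of the two occurrences of this literal, with input size $q$. For each missing occurrence we use a single \emph{dummy} gap of length $2q^2$ instead. The branch ends with a barrier of rank $3$. It has a pool of two jobs of size $q$ whose range is the branch.
\end{itemize}

Finally, the first gap of the wire $(i,j)$ is the first gap in the target of its row switch, and its barrier is the last barrier of column $j$. Every pool passes only barriers of smaller rank than its own, so this is a layout, with ranks at most $H=3k+4$.

Let $\Tmax$ be the largest value of $T$ among the switches, and set $\theta=\eta/\Tmax$. Since $\theta<1/2$, a $\theta$-loose packing discards no job from a pool of one or two jobs.

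\subsection{Analysis of the Layout}
\label{sec:analysis}

\begin{lemma}
\label{lem:complete}
If the formula is satisfiable, then the layout has an exact packing.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Put the token of each clause in the entry of a switch that belongs to a true literal. Put the token of each variable in the head of the branch of its false literal, and put the two jobs of that branch in its two entries or dummy gaps. The two jobs of the other branch go in its head.

Consider an occurrence $e$. If its literal is true, the column switch of its variable wire is off, and we put the token of $e$ in the entry of the row switch of that wire. If its literal is false, the column switch of its clause wire is off, and we put the token in the entry of the row switch of the clause wire. In both cases, each of the two wires of $e$ has a switch that is off.

Pack the switches that are off by Lemma~\ref{lem:switch}(a), and the others by Lemma~\ref{lem:switch}(b). Every wire now has an empty target, and its jobs fill this target exactly.
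\end{proof}

The next lemma shows that the wires do not interfere with one another, although all of them pass the point between the rows and the columns.

\begin{lemma}
\label{lem:wire}
In a $\theta$-loose packing, no wire has both of its switches on.
\end{lemma}

\begin{proof}
Fix a wire $(i,j)$ and write $V=V_{i,j}$. We bound the total length of the gaps in its range in which its jobs fit, other than its own two targets.

First consider gaps that do not belong to any target. For $t\ge t_0$, a gap of stage $t$ has length at most $2^{k+1-t_0/2}=s_M/2$, so no wire job fits in it. Each switch has fewer than $2^{t_0}$ gaps in earlier stages, each of length at most $2^{k+1}$. There are at most $12N$ switches, and at most $6N$ head and dummy gaps. Hence the gaps in question have total length at most $B\le V/D$.

Next consider a target of another wire $(i',j')$ that lies in the range and in which a job of size $s_i$ fits. Since $\tau s_{i+1}<s_i$, we have $i'\le i$. If the target is in a column, then $j'\le j$, because the range ends with column $j$. If it is in a row, then $i'\ge i$, because the range starts in row $i$. In that case $i'=i$, and $j'<j$ since levels decrease along a row. So in all cases $i'\le i$ and $j'\le j$. Each wire has two targets, so these targets have total length at most
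\[
2\sum_{\substack{i'\le i,\ j'\le j\\(i',j')\ne(i,j)}}V_{i',j'}
\le2V\left(\frac1{(1-1/D)^2}-1\right)\le\frac{6V}{D}.
\]

The jobs of the wire that are placed outside its own targets therefore have total size at most $7\tau V/D\le\eta V$. If both switches are on, Lemma~\ref{lem:switch}(c) shows that all placed jobs of the wire have total size at most $2(1/2-2\eta)V+\eta V=(1-3\eta)V$. This is less than $(1-\theta)V$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:sound}
If the layout has a $\theta$-loose packing, then the formula is satisfiable.
\end{lemma}

\begin{proof}
We repeatedly use that a job of size $P$ does not fit in a gap of length at most $2q^2P$.

The token of a clause turns on one of the switches of its gadget. Every gap of $Z_{u-1}$ has length at most $2q\cdot q^{-(u-1)}=2q^2q^{-u}$, so the token of an occurrence turns on one of its two row switches. The token of a variable lies in the head of one of its two branches. Declare the literal of that branch false and the opposite literal true. By~\eqref{eq:constants}, neither job of that branch can share the head with the token, and each of its two entries or dummy gaps takes at most one of them. So all switches in the branch of a false literal are on.

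Take any clause, and let $e$ be an occurrence in it whose clause wire has its column switch on. By Lemma~\ref{lem:wire}, the row switch of this wire is off. Hence the row switch of the variable wire of $e$ is on. By Lemma~\ref{lem:wire} again, the column switch of the variable wire is off. So the literal of $e$ is true, and the clause is satisfied.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:reduction}}]
Let $\mu=N/k+k+\log N$. All volumes are at most $2^{O(\mu)}$, so $\Tmax=O(\mu)$. Multiplying all sizes and lengths by $2\cdot4^M(2K(K+1))^{\Tmax+k+2}$ makes them even integers. After this scaling, the number of jobs and the total gap length are $2^{O(\mu)}$. The number of pools, the number of barriers and $1/\theta$ are bounded by $\poly(N)$. In Lemma~\ref{lem:packing} we therefore have $1+bR=(\alpha N)^{O(1)}$, and
\[
n_0+X_{H+1}\le2^{O(\mu)}(\alpha N)^{O(k)}=2^{O(N/k+k\log(\alpha N))}.
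\]
This is less than $n$ when $C$ is large enough. The theorem now follows from Lemmas~\ref{lem:packing}, \ref{lem:complete} and~\ref{lem:sound}.
\end{proof}

\section{A Constant Approximation with Speed $2+\epsilon$}
\label{sec:algorithm}

We now prove the second item of Theorem~\ref{thm:final}. The notation of this section is independent of Section~\ref{sec:lower}. We assume that $1/\epsilon\ge10$ is an integer and obtain speed $2+O(\epsilon)$; rescaling $\epsilon$ gives the theorem.

\subsection{A Fractional Solution}

Since the input numbers may be exponential, we first restrict the start times. Let $\bar p_j=(1-\epsilon)p_j$, and let
\[
\cT=\{\,r_a+i\,\epsilon p_b/n \;:\; a,b\text{ are jobs},\ i\in\{0,1,\dots,n^2/\epsilon\}\,\}.
\]

\begin{lemma}
\label{lem:starts}
With sizes $\bar p_j$, there is a $1$-speed schedule of cost at most $\opt$ in which all start times belong to $\cT$.
\end{lemma}

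\begin{proof}
Take the jobs in the order of an optimal schedule, and split them into runs as follows. A run begins with a job $a$ that starts at $r_a$. After each job, the machine idles until the next time of the form $r_a+i\epsilon p_b/n$, where $b$ is the largest job of the run so far. The next job starts at this time if it has been released. Otherwise it begins a new run.

At any point, the idle time in the current run is at most $\epsilon p_b$, which is the time saved on job $b$. So the idle period after a job $j$ ends no later than $r_a$ plus the total original size of the run up to $j$. This time is at most the completion time of $j$ in the optimal schedule. It is also at most $r_a+np_b$, so $i\le n^2/\epsilon$.
\end{proof}

An \emph{option} of job $j$ is a pair $o=(j,S)$ with $S\in\cT$ and $S\ge r_j$. It has size $p_o=\bar p_j$, end $e_o=S+p_o$, and open interval $I_o=(S,e_o)$. Its cost is
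\[
c_o=w_j(e_o-r_j)+\sum_{l:\,r_l\in I_o}w_l(e_o-r_l).
\]
Let $O_j$ be the set of options of $j$, and let $x$ be an optimal solution to
\[
\min\sum_oc_ox_o\quad\text{subject to}\quad
\sum_{o\in O_j}x_o=1\ \ \forall j,\qquad
\sum_{o:\,t\in I_o}x_o\le1\ \ \forall t,\qquad x\ge0 .
\]
This program has polynomially many distinct constraints. The schedule of Lemma~\ref{lem:starts} is a feasible solution. In it, each $r_l$ lies in at most one chosen interval $I_o$, and then job $l$ completes after $e_o$. Hence $\sum_oc_ox_o\le2\,\opt$.

\subsection{Making the Solution Sparse}

The \emph{core} of $o=(j,S)$ is the open interval $\core(o)=(S+\epsilon p_o,\,e_o-\epsilon p_o)$. Let
\[
\beta=\frac{(1+\epsilon)^2(1+2\epsilon)}{1-2\epsilon}=1+O(\epsilon).
\]

\begin{lemma}
\label{lem:sparse}
In polynomial time one can find a vector $y\ge0$, with support $\cS$, such that $\sum_{o\in O_j}y_o=1$ for every job $j$, $\sum_{o\in\cS}c_o\le2\epsilon^{-2}\opt$, and for every time interval $J$,
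\[
\sum_{o:\,\core(o)\subseteq J}p_oy_o\le\beta|J| .
\]
\end{lemma}

\begin{proof}
Put option $o$ in class $h$ if $(1+\epsilon)^h\le p_o<(1+\epsilon)^{h+1}$, and sort each class by start time. Consider the vectors $z\ge0$ that satisfy two conditions. The sum of $z$ over each $O_j$ is $\epsilon^{-2}$. The sum of $z$ over each prefix of each class lies between the floor and the ceiling of the same sum for $\epsilon^{-2}x$. These constraints come from two laminar families, so their matrix is totally unimodular. The vector $\epsilon^{-2}x$ is feasible, so we can find an integral $z$ of cost at most $2\epsilon^{-2}\opt$. Let $y=\epsilon^2z$. The first two claims follow.

Fix $J$ and let $\lambda=|J|/(1-2\epsilon)$. An option with core in $J$ has size at most $\lambda$, and its interval extends at most $\epsilon\lambda$ beyond $J$ on either side. In each class, take all options from the first to the last one with core in $J$, and let $U$ be the union of these segments. Sizes in a class differ by a factor less than $1+\epsilon$, so options in $U$ extend at most a further $\epsilon\lambda$ to the right. They therefore lie in an interval of length $|J|+3\epsilon\lambda=(1+\epsilon)\lambda$, which gives $\sum_{o\in U}p_ox_o\le(1+\epsilon)\lambda$.

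On each segment, the sum of $y$ exceeds the sum of $x$ by at most $2\epsilon^2$. Hence
\[
\sum_{o\in U}p_oy_o\le(1+\epsilon)\sum_{o\in U}p_ox_o+2\epsilon^2\sum_{h:\,(1+\epsilon)^h\le\lambda}(1+\epsilon)^{h+1}
\le(1+\epsilon)^2(1+2\epsilon)\lambda=\beta|J|.\qedhere
\]
\end{proof}

From now on we consider only options in $\cS$. The \emph{allowance} $A_j$ of job $j$ is the maximum of $e_o-r_j$ over all $o\in\cS$ with $o\in O_j$ or $r_j\in I_o$. By the definition of $c_o$,
\begin{equation}
\label{eq:allowance}
\sum_jw_jA_j\le\sum_{o\in\cS}c_o\le2\epsilon^{-2}\opt .
\end{equation}

\subsection{Cutting Time into Bins}

Let $\ell(t)$ be the largest size of an option whose core contains $t$, and let $\ell(t)=0$ if there is none. We treat each connected component $(u,v)$ of the union of the cores separately. Start with $b=v$, and let $a$ be the largest point of $[u,b)$ with
\begin{equation}
\label{eq:cut}
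\ell(a)\le\epsilon(b-a).
\end{equation}
Make $(a,b]$ a \emph{bin}, and repeat with $b=a$ until $a=u$.

A largest such point exists: $u$ satisfies~\eqref{eq:cut}, points just below $b$ do not, and the condition is closed because cores are open. If $a>u$, then some core contains $a$, and by~\eqref{eq:cut} this core ends in $(a,b]$. So there are at most $2|\cS|$ bins. Since $\ell$ is piecewise constant, they can be computed in polynomial time.

An option $o$ \emph{belongs} to the bin $(a,b]$ that contains the right end of its core. Its \emph{ready time} $\rho_o$ is the later of $a$ and the left end of its core. For $o\in O_j$ we have $\rho_o\ge r_j$.

\begin{lemma}
\label{lem:bins}
Every bin $(a,b]$ has the following properties.
\begin{enumerate}
\item[(a)] If an option of job $j$ belongs to the bin, then $b-r_j\le(1+\epsilon^{-2})A_j$.
\item[(b)] For $\rho\in[a,b)$, let $U$ be the set of options of the bin with $\rho_o\ge\rho$. Then both $\sum_{o\in U}p_oy_o$ and the size of each option in $U$ are at most $\beta(1+\epsilon)(b-\rho)$.
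\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose a point $t\in(a,b)$ in the core of the option. Then $0\le t-r_j\le A_j$. By the maximality of $a$, some option $o'$ has $t\in\core(o')$ and $p_{o'}>\epsilon(b-t)$. If $r_j\in I_{o'}$, then $A_j\ge e_{o'}-r_j\ge e_{o'}-t\ge\epsilon p_{o'}$. Otherwise $r_j$ is at most the start of $o'$, and $A_j\ge t-r_j\ge\epsilon p_{o'}$. In both cases $b-t\le\epsilon^{-2}A_j$, which proves (a).

For (b), if $\rho>a$, then the cores of $U$ lie in $[\rho,b]$. If $\rho=a$, then a core that starts before $a$ contains $a$, and has length at most $\epsilon(b-a)$ by~\eqref{eq:cut}. In either case the cores of $U$ lie in an interval $J$ of length at most $(1+\epsilon)(b-\rho)$. Lemma~\ref{lem:sparse} bounds the sum, and each size is at most $|J|/(1-2\epsilon)\le\beta|J|$.
\end{proof}

\subsection{Rounding the Fractional Solution}

Sort the options of each bin by decreasing ready time. A \emph{prefix} is an initial segment of one of these lists, and its \emph{volume} is the sum of $p_oy_o$ over its options. The next lemma is the rounding of Dinitz, Garg and Goemans~\cite{DGG99} in our special case. We include a proof, since we need the error to depend on the prefix.

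\begin{lemma}
\label{lem:round}
In polynomial time one can choose one option in $\cS$ for each job, so that the chosen options in every prefix $U$ have total size at most $\sum_{o\in U}p_oy_o+\max_{o\in U}p_o$.
\end{lemma}

\begin{proof}
Call $o$ fractional if $0<y_o<1$. We modify $y$ in steps. Each step preserves the sum over each job, changes only fractional options, and makes at least one of them integral. Moreover, it does not increase the volume of any prefix that contains two or more fractional options. This suffices: once a prefix has at most one fractional option, its volume can grow by at most the size of that option.

If some bin has exactly one fractional option, set it to $1$ and set the other options of its job to $0$. This is a valid step.

Otherwise, fix an order on the options of each job. For a fractional option $o$, let $f(o)$ be the first other fractional option of the same job, and let $g(o)$ be the first other fractional option of the same bin. Let $\Gamma$ be a cycle of the map $g\circ f$. For every $o\in\Gamma$, move $\xi$ units of volume from $o$ to $f(o)$. Pair the increase at $f(o)$ with the decrease at $g(f(o))\in\Gamma$. A prefix with two or more fractional options contains the first two fractional options of its bin. So if it contains $f(o)$, it also contains $g(f(o))$, and its volume does not increase.

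It remains to check that these changes do not all cancel. If they did, $f$ would permute $\Gamma$, and hence so would $g$. The values of $f$ are among the first two fractional options of a job, and $f$ swaps those two. The same holds for $g$ and bins. So $f$ and $g$ would define two perfect matchings on $\Gamma$. Their union is bipartite, and $g\circ f$ preserves each side. This contradicts the fact that $\Gamma$ is a single cycle of $g\circ f$. We can therefore increase $\xi$ until some option becomes integral.
\end{proof}

\begin{proof}[\textbf{Proof of the second item of Theorem~\ref{thm:final}}]
Choose options by Lemma~\ref{lem:round}, and let
\[
\gamma=\frac{2\beta(1+\epsilon)}{1-\epsilon}=2+O(\epsilon).
\]
Consider a bin $(a,b]$. By Lemma~\ref{lem:bins}(b), for every $\rho\in[a,b)$ the jobs chosen in this bin with ready time at least $\rho$ have total original size at most $\gamma(b-\rho)$. Run the jobs of the bin at speed $\gamma$, in increasing order of ready time, each as early as possible but not before its ready time. The last busy period starts at some ready time $\rho$ and contains only jobs with ready time at least $\rho$. It therefore ends by time $b$.

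Thus the schedules of different bins do not overlap, and no job starts before its release. By Lemma~\ref{lem:bins}(a) and~\eqref{eq:allowance}, the cost is at most
\[
(1+\epsilon^{-2})\sum_jw_jA_j\le2\epsilon^{-2}(1+\epsilon^{-2})\,\opt=O(\epsilon^{-4})\,\opt.\qedhere
\]
\end{proof}

\end{document}
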